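\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\bp}{\bar{p}}
\newcommand{\bz}{\bar{z}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{General solution of the $2N$-component reduction of the real
dispersionless Veselov-Novikov hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the reduction of the real dispersionless Veselov-Novikov (dVN)
hierarchy defined by a symmetry constraint with $N$ eikonals, for every $N$.
This problem was left open by Chang and Chen. A Riemann matrix is constructed
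from contour integrals, and it solves the Cauchy problem for all flows by a
formula of d'Alembert type. In the hyperbolic region the data need only be
$C^1$. They need not be monotone, and for generic weights they need not be
small. The formula holds in the whole domain of determinacy and locates the
gradient catastrophe. Every real-analytic solution, of any type, is given
locally by the same formula on a dense open set. Closed expressions for all
conserved densities and algebraic solutions for every $N$ are also obtained.
\end{abstract}

\section{Introduction}

Let $z=x+iy$ and let $u$ be real. The dVN equation
\begin{equation}
 u_{\tau}=(uV)_z+(u\bar V)_{\bz},\qquad V_{\bz}=-3u_z
\label{dVN}
\end{equation}
is the quasi-classical limit \cite{Kri88} of the Veselov-Novikov equation
\cite{VN84}. It describes deformations of the eikonal equation $S_zS_{\bz}=u$
in nonlinear geometrical optics \cite{KM04}. Bogdanov, Konopelchenko and Moro
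\cite{BKM06} found that it admits the symmetry constraints
\begin{equation}
 u_x=\sum_{a=1}^N\ep_aS^a_{z\bz},\qquad S^a_zS^a_{\bz}=u .
\label{con}
\end{equation}
Starting from the Hirota equations of Takasaki \cite{Tak06}, Chang and Chen
\cite{CC08} extended these constraints to the dVN hierarchy and computed the
first four conserved densities. For $N=1$ they reduced the problem to a linear
second order equation and obtained particular hodograph solutions. For $N>1$
they derived a $2N$-component system and left its solution open.

Several methods are available for related systems. Logarithmic, or waterbag,
Lax functions were connected with symmetry constraints in \cite{BK04}. Pavlov
studied such reductions for the dBKP/Veselov-Novikov chain \cite{Pav1} and
constructed series of commuting flows \cite{Pav2,Pav3}. Each commuting flow
gives a solution by the generalized hodograph method of Tsarev \cite{Ts91}.
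For dispersionless Lax equations and reductions of the Benney chain, Gibbons
and Kodama \cite{GK94} and Yu and Gibbons \cite{YG00} obtained the hodograph
solution from the initial data, following Geogdzhaev. However, a hodograph
relation with smooth right-hand side forces every Riemann invariant to have
nonzero gradient. It cannot cover an extremum, a simple wave or a constant
state. For two-component systems this restriction is removed by Riemann's
method, in the form based on conservation laws \cite{SY12,SZ14}, provided that
the Riemann function is known.

Here we carry Riemann's method over to the reduction (\ref{con}) with any
number of components, and we find its kernel explicitly. The reduction has
$N+1$ Riemann invariants $r^k$ with characteristic covectors $\nu_k$. Let $X$
collect $x,y$ and the times. The solution with data $r_0(s)$ on a curve
$X_0(s)$ is given by
\begin{equation}
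 r^j=r_0^j(\xi_j),\qquad
 \langle\nu_j(r),X-X_0(\xi_j)\rangle
 =\sum_{k\ne j}\int_{\xi_j}^{\xi_k}
 \langle R_{jk}(r,r_0(s)),\dot X_0(s)\rangle\,ds ,
\label{main}
\end{equation}
where $R_{jk}$ is the contour integral (\ref{R}), which does not depend on the
data. No differential or integral equation remains to be solved.

Section \ref{Sec-red} fixes the system. In section \ref{Sec-Faber} we
diagonalize it and compute its conserved densities, and in section
\ref{Sec-range} we determine the range of the Riemann invariants. The matrix
$R_{jk}$ is built in section \ref{Sec-R}. The main results, Theorems
\ref{Th-main} and \ref{Th-an}, are proved in sections \ref{Sec-Cauchy} and
\ref{Sec-an}. Examples follow in section \ref{Sec-ex}, and section
\ref{Sec-Con} discusses the scope of the results.

\section{The $2N$-component reduction of dVN hierarchy}\label{Sec-red}

We write $X=(x,y,\tau_3,\tau_5,\ldots)$, with any finite number of real times.
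The letter $m$ denotes an odd positive integer. In the notation of \cite{CC08}
the hierarchy is
\begin{equation}
 u_{\tau_m}=-(H_m)_{\bz}-(\bar H_m)_z
 =-(\hat H_m)_z-(\bar{\hat H}_m)_{\bz},\qquad u_z=-(H_1)_{\bz}.
\label{hier}
\end{equation}
Let $\la(p)$ be the series inverse to $p(\la)=\la-\sum_mH_m\la^{-m}/m$. The
Faber polynomial $\Phi_m(p)=(\la^m)_{\ge0}$ is the polynomial part of $\la^m$.
For real $S^a$ and $p^a=S^a_z$, the $2N$-component system reads
\begin{gather}
 p^a\bp^a=u,\qquad p^a_{\bz}=\bp^a_z,\qquad u_x=\sum_a\ep_ap^a_{\bz},
\label{S1}\\
 p^a_{\tau_m}=\pa_z\big(\Phi_m(p^a)+\bar\Phi_m(\bp^a)\big),\qquad
 \bp^a_{\tau_m}=\pa_{\bz}\big(\Phi_m(p^a)+\bar\Phi_m(\bp^a)\big).
\label{S2}
\end{gather}
A bar on a polynomial or series conjugates its coefficients. The densities
are defined in \cite{CC08} by integrating, one at a time, the relations
\begin{equation}
 (H_m)_x=-\sum_a\ep_a\,\pa_z\Phi_m(p^a).
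\label{rec}
\end{equation}

The weights $\ep_a$ will be arbitrary nonzero real numbers, and $N\geq1$. Put
$u=\rho^2$ and $p^a=\rho e^{i\theta_a}$. The state
$U=(\rho,\theta_1,\ldots,\theta_N)$, with
$\theta_a\in\mathbb R/2\pi\mathbb Z$, ranges over
\[
 \mM=\{\rho>0,\ \sin(\theta_a-\theta_b)\ne0\ \text{ for }a\ne b\}.
\]
The second condition says that no two eikonals have the same gradient up to
sign. By a \emph{solution} we mean a $C^1$ map $U(X)$ into $\mM$ satisfying
(\ref{S1}) and (\ref{S2}).

\medskip\noindent\textbf{Remark.} The $4\times4$ matrix displayed in
\cite{CC08} for $N=2$ uses $u_x=p^a_{\bz}$ for each $a$ separately. This is
stronger than (\ref{con}), and we do not impose it.

\section{Faber polynomials and conserved densities}\label{Sec-Faber}

This section adapts standard tools: a waterbag Lax function \cite{BK04,Pav1}
and the L\"owner description of reductions due to Gibbons and Tsarev \cite{GT}
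(see \cite{TTZ06,Tak14} for the radial and dBKP versions). Define
\begin{equation}
 \la(p)=p+\frac up+\frac12\sum_a\ep_a\log\frac{p-p^a}{p+p^a},\qquad
 H_m=[p^{-1}]\,\la^m,\qquad \hat H_m=-u\,[p^{1}]\,\la^m ,
\label{Lax}
\end{equation}
where $[p^l]$ extracts a coefficient of the expansion at $p=\infty$. By
Lagrange inversion these $H_m$ are the coefficients of $p(\la)$. With
$s_m=\sum_a\ep_a(p^a)^m$ one finds
\[
 H_1=u-s_1,\qquad H_3=3H_1^2-s_3,\qquad
 H_5=10H_1^3-\tfrac{20}{3}H_1s_3-s_5,
\]
as in \cite{CC08}. We use (\ref{Lax}) in (\ref{S2}), and verify (\ref{rec})
for all $m$ in Proposition \ref{P-diag}.

Set $p=\rho e^{i\theta}$ and $q=u/p=\rho e^{-i\theta}$. Up to additive
constants, both $\la(p)$ and $\bar\la(q)$ are continuations of the real
function
\begin{equation}
 \La(\theta)=2\rho\cos\theta
 +\frac12\sum_a\ep_a\log\Big|\tan\frac{\theta-\theta_a}2\Big|,
 \qquad
 \La'=-2\rho\sin\theta+\frac12\sum_a\frac{\ep_a}{\sin(\theta-\theta_a)} .
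\label{La}
\end{equation}
A prime means $\pa_\theta$, and off the real axis $\La$ means a local
holomorphic branch. Put $n=N+1$ and $Q=\La'\prod_a\sin(\theta-\theta_a)$. Then
$e^{in\theta}Q$ is a polynomial of degree $n$ in $e^{2i\theta}$ with nonzero
constant term, and $Q(\theta_a)\neq0$. So $\La'$ has $n$ zeros
$\ga_1,\ldots,\ga_n$ modulo $\pi$. Except in section \ref{Sec-an} we assume
that they are simple. The state is called \emph{hyperbolic} if they are also
real. Otherwise we work in a complex neighbourhood of $\mM$. Introduce
\begin{gather*}
 r^k=\La(\ga_k),\qquad \ka_k=1/\La''(\ga_k),\qquad \ga_{jk}=\ga_j-\ga_k,\\
 \om(\theta)=p\,dz+q\,d\bz
 +\sum_{m\ge3}\big(\Phi_m(p)+\bar\Phi_m(q)\big)d\tau_m,
 \qquad \nu_k=\om'(\ga_k).
\end{gather*}
Thus $\om$ and $\nu_k$ are covectors on $X$-space that depend on $U$. The
spatial part of $\nu_k$ is $-2\rho(\sin\ga_k\,dx+\cos\ga_k\,dy)$, which never
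vanishes.

Consider a variation $\delta U$. The quotient $\delta\La/\La'$ is
$\pi$-periodic and regular at the $\theta_a$. It has residue $\ka_k\delta r^k$
at $\ga_k$ and tends to $\pm i\,\delta\rho/\rho$ as $\im\theta\to\pm\infty$.
By Liouville's theorem it equals $\sum_k\ka_k\delta r^k\cot(\theta-\ga_k)$. In
particular $\delta r=0$ implies $\delta\La=0$, hence $\delta U=0$. The $r^k$
are therefore local coordinates, and with $\pa_k=\pa/\pa r^k$ we have
\begin{equation}
 D_k\La=0,\qquad D_k:=\pa_k-\ka_k\cot(\theta-\ga_k)\pa_\theta,
 \qquad \pa_k\rho=-\ka_k\rho .
\label{L1}
\end{equation}
The residue of $D_k\La=0$ at $\theta_a$ and its $\theta$-derivative at $\ga_j$
give
\begin{equation}
 \pa_k\theta_a=-\ka_k\cot(\theta_a-\ga_k),\qquad
 \pa_k\ga_j=-\ka_k\cot\ga_{jk}\quad(j\ne k).
\label{GT}
\end{equation}
So these points move with the flow of $D_k$. Next,
\begin{equation}
 \Phi_m(p)=\la^m-H_m\la^{-1}+\cdots\quad(p\to\infty),\qquad
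 \Phi_m(p)=-\hat H_m\bar\la^{-1}+\cdots\quad(q\to\infty).
\label{ends}
\end{equation}
Hence $D_k\Phi_m$ tends to zero as $\im\theta\to\pm\infty$. It changes sign
under $\theta\mapsto\theta+\pi$, and its only singularity modulo $\pi$ is at
most a simple pole at $\ga_k$. It is thus a multiple of $1/\sin(\theta-\ga_k)$.
The same holds for $\bar\Phi_m(q)$. Computing the residue, we get
\begin{equation}
 D_kh=-\frac{\ka_k\,h'(\ga_k)}{\sin(\theta-\ga_k)}
 \qquad\text{for } h=\Phi_m(p),\ \bar\Phi_m(q),\ \om .
\label{L2}
\end{equation}
Differentiate (\ref{L2}) in $\theta$ at $\ga_j$ and use (\ref{GT}). This shows
that $w_j=\nu_j$ solves Tsarev's linear system, which here takes the form
\begin{equation}
 \pa_lw_j=\frac{\ka_l}{\sin^2\ga_{jl}}\,(w_l\cos\ga_{jl}-w_j),\qquad l\ne j .
\label{T}
\end{equation}
The functions $g_j=1/\sin(\theta-\ga_j)$, which correspond to the generating
flow of \cite{Pav3}, satisfy the same system at fixed $\La$:
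\begin{equation}
 D_lg_j=-\frac{\ka_l\cos(\theta-\ga_j)}{\sin\ga_{jl}}\,g_jg_l
 =\frac{\ka_l}{\sin^2\ga_{jl}}\,(g_l\cos\ga_{jl}-g_j).
\label{Tg}
\end{equation}
The first equality follows from (\ref{GT}), and the second from the addition
formula for $\sin\big((\theta-\ga_j)+\ga_{jl}\big)$.

\begin{proposition}\label{P-diag}
The system (\ref{S1}), (\ref{S2}) is equivalent to
\begin{equation}
 dr^k\wedge\nu_k=0,\qquad k=1,\ldots,n.
\label{diag}
\end{equation}
On its solutions the densities (\ref{Lax}) satisfy (\ref{hier}) and
(\ref{rec}) for every $m$. In particular $u$ and $V=3H_1$ solve (\ref{dVN})
with $\tau=\tau_3$.
\end{proposition}

\begin{proof}
Let $d$ act at fixed $\theta$. By (\ref{L1}) and (\ref{L2}),
\begin{equation}
 d\La\wedge\om'-\La'd\om
 =\La'\sum_k\frac{\ka_k\,dr^k\wedge\nu_k}{\sin(\theta-\ga_k)} .
\label{id}
\end{equation}
The coefficient of $dx\wedge dy$ on the left is
\begin{align}
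 E&=-2\rho(\La_x\cos\theta-\La_y\sin\theta)
 +2\La'(\rho_x\sin\theta+\rho_y\cos\theta)\label{E}\\
 &=-2u_x+\sum_a\ep_a\big[p^a_{\bz}+\bp^a_z
 -i(p^a_{\bz}-\bp^a_z)\cot(\theta-\theta_a)\big].\nonumber
\end{align}
The second line follows from (\ref{La}) and
$2p^a_{\bz}=e^{i\theta_a}[\rho_x-\rho\theta_{a,y}+i(\rho_y+\rho\theta_{a,x})]$.
So (\ref{S1}) is equivalent to $E\equiv0$. By (\ref{id}) this is the
$dx\wedge dy$ part of (\ref{diag}).

By (\ref{GT}) and (\ref{L2}), the exterior derivative of $\om(\theta_a)$ is
$-\sum_k\ka_k\,dr^k\wedge\nu_k/\sin(\theta_a-\ga_k)$. Hence (\ref{diag}) makes
$\om(\theta_a)$ closed, which gives (\ref{S2}). Conversely, at any point of a
solution the spatial part of $dr^k$ agrees with that of $b_k\nu_k$ for some
number $b_k$. The first jet defined by $dr^k=b_k\nu_k$ satisfies (\ref{S2}),
as just shown. Since (\ref{S2}) determines $U_{\tau_m}$ from $U,U_x,U_y$, it
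is the jet of the solution. This proves the equivalence.

Now write $dr^k=b_k\nu_k$. Let $p_k,q_k,v_k,\tilde v_k$ be the values at
$\theta=\ga_k$ of $p$, $q$, $\pa_\theta\Phi_m(p)$, $\pa_\theta\bar\Phi_m(q)$.
Then $r^k_z=ib_kp_k$, $r^k_{\bz}=-ib_kq_k$ and
$r^k_{\tau_m}=b_k(v_k+\tilde v_k)$. Inserting (\ref{ends}) in (\ref{L2}) gives
\[
 \pa_kH_m=2i\ka_kp_kv_k,\qquad \pa_k\hat H_m=-2i\ka_kq_kv_k .
\]
Therefore $(H_m)_{\bz}=(\hat H_m)_z=2u\sum_kb_k\ka_kv_k$, and in the same way
$(\bar H_m)_z=(\bar{\hat H}_m)_{\bz}=2u\sum_kb_k\ka_k\tilde v_k$. Together
with $\pa_ku=-2\ka_ku$ and $\hat H_1=-u$ this is (\ref{hier}). Since
$\hat H_3=-3uH_1$, it contains (\ref{dVN}). Finally, $\La'(\ga_k)=0$ gives
\[
 \sum_a\ep_a\pa_z\Phi_m(p^a)
 =\sum_kib_kp_k\ka_kv_k\sum_a\frac{\ep_a}{\sin(\ga_k-\theta_a)}
 =4i\rho\sum_kb_kp_k\ka_kv_k\sin\ga_k=-(H_m)_x .\qedhere
\]
\end{proof}

\section{Range of the Riemann invariants}\label{Sec-range}

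To treat large data we need the coordinates $r^k$ globally. Hyperbolic states
exist for all weights: if $\sin\theta_a\ne0$ for all $a$ and $\rho$ is large,
the zeros of $Q$ are real and close to $0,\theta_1,\ldots,\theta_N$. Let $\mH$
be a connected component of the open set of hyperbolic states. On $\mH$ choose
$\theta_1<\ga_1<\cdots<\ga_n<\theta_1+\pi$. Call $k$ \emph{linked} if $\La'$
has no pole between $\ga_k$ and $\ga_{k+1}$. Then $\La$ is strictly monotone
between these points. Hence $r$ maps $\mH$ into the convex cone
\[
 \mP=\{r\in\mathbb R^n:\ (\operatorname{sgn}\ka_k)(r^{k+1}-r^k)>0
 \text{ for all linked }k\}.
\]
We call the weights \emph{generic} if no sum $\sum_{a\in A}\pm\ep_a$ over a
nonempty set $A$ vanishes.

\begin{proposition}\label{P-cone}
For generic weights, $r:\mH\to\mP$ is a real-analytic diffeomorphism.
\end{proposition}

\begin{proof}
A proper local diffeomorphism from a connected manifold to a convex open set
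is a diffeomorphism, so it suffices to prove properness. Take a sequence in
$\mH$ along which $r$ converges in $\mP$. We pass to subsequences freely, and
assume that the $\theta_a$ converge. All zeros of $\La'$ are real, and the
critical values $\pm r^k$ are bounded. The poles $\theta_a+l\pi$ of $\La'$
have residues $(-1)^l\ep_a/2$. So any nonempty set of poles in an interval
shorter than $\pi$ has nonzero total residue.

\textbf{(i)} \emph{$\rho$ is bounded above.} Suppose $\rho\to\infty$. Fix
$0<\delta<1$ such that no pole tends to $\pm\delta$. On $|\theta|=\delta$ we
have $\La'\sim-2\rho\sin\theta$, so $\La'$ has winding number $1$. For
distinct poles $\alpha,\beta$ inside this circle we may assume that
$\log|\alpha-\beta|/\log\rho$ converges in $[-\infty,0]$. Put $\alpha,\beta$
in the same class when the limit is $-\infty$. Choose $L>1$ larger than the
moduli of all finite limits. Draw a circle of radius $\rho^{-L}$ about one
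member $\alpha$ of each class. On it $(\theta-\alpha)\La'$ tends to the total
residue of the class, so $\La'$ has winding number $-1$. By the argument
principle $\La'$ has a zero in $|\theta|<\delta$ outside the small circles.
Its distance from all poles is at least $\rho^{-L}/2$. The critical value
there is at least $2\rho\cos\delta-O(\log\rho)$, a contradiction.

\textbf{(ii)} \emph{Poles do not collide.} Suppose that the poles tending to
some point form a set of diameter $d>0$, so that $d\to0$. Let $\alpha$ be one
of them. Then
\[
 d\,\La'(\alpha+d\zeta)\longrightarrow\sum_{l=1}^{K}\frac{e_l}{\zeta-\zeta_l},
\]
with $K\ge2$ distinct points $\zeta_l$, all $e_l\ne0$ and $\sum e_l\ne0$. The
limit has $K-1\ge1$ finite zeros. By Hurwitz's theorem $\La'$ has a zero whose
distance from each pole of the set is comparable to $d$. The critical value
there is $(\sum e_l)\log d+O(1)$, again a contradiction.

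\textbf{(iii)} \emph{$\rho$ is bounded below.} The $\ga_k$ are real, so
comparison of highest harmonics gives $Q=\pm2\rho\prod_k\sin(\theta-\ga_k)$.
Thus $2\rho\ge|Q(\theta_1)|
=\frac12|\ep_1|\prod_{b\ne1}|\sin(\theta_1-\theta_b)|$, and (ii) applies.

A subsequence therefore converges in $\mM$. The limiting zeros are real and
differ from the poles. If two of them merged, we would get $r^k=r^{k+1}$ in
the limit for a linked $k$, which is excluded in $\mP$. So the limit state is
hyperbolic and lies in $\mH$.
\end{proof}

We call a product of open intervals $B=I_1\times\cdots\times I_n$ an
\emph{admissible box} if $U\mapsto r$ has a real-analytic inverse on $B$ with
hyperbolic values. For arbitrary weights, each hyperbolic state lies in such a
box. For generic weights, every box in $\mP$ is admissible. In that case a
curve of data in $\mH$ lies in an admissible box whenever the ranges of $r^k$
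and $r^{k+1}$ are a positive distance apart for each linked $k$. This is the
analogue of the no-vacuum condition of gas dynamics, and it allows arbitrarily
large oscillations.

\section{The Riemann matrix}\label{Sec-R}

Fix a state, not necessarily hyperbolic, and draw small positively oriented
circles $C_k$ about its points $\ga_k$. The fields $D_k$ commute, because
$[D_k,D_l]$ is a multiple of $\pa_\theta$ that annihilates $\La$. Their
coefficients are holomorphic, $\pi$-periodic and bounded away from the points
$\ga_k+\pi\mathbb Z$. For $r,\tr$ close to the fixed state, let
$\phi=\phi(\theta;r,\tr)$ be obtained by carrying $\theta$ from $r$ to $\tr$
along these fields. Then $\phi-\theta$ is $\pi$-periodic, and it is
holomorphic on and outside the circles $C_k+\pi\mathbb Z$. On $C_k$, $\phi$ is
the root close to $\theta$ of the elementary equation
\[
 \La(\phi;\tr)=\La(\theta;r).
\]
We define the covector-valued matrix
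\begin{equation}
 R_{jk}(r,\tr)=\frac1{2\pi i}\oint_{\theta\in C_k}
 \frac{\om'(\phi;\tr)\,d\phi}{\sin(\theta-\ga_j(r))},\qquad j,k=1,\ldots,n .
\label{R}
\end{equation}

\begin{proposition}\label{P-R}
The matrix (\ref{R}) has the following properties.
\begin{itemize}
\item[(R1)] For each $k$, the functions $w_j=R_{jk}$ solve (\ref{T}) in $r$.
\item[(R2)] $\pa R_{jk}/\pa\tr^l$ is a multiple of $\nu_l(\tr)$ for each $l$.
\item[(R3)] If $r^k=\tr^k$, then
 $R_{jk}=\delta_{jk}\sqrt{\ka_k(\tr)/\ka_k(r)}\;\nu_k(\tr)$.
\item[(R4)] $\sum_kR_{jk}(r,\tr)=\nu_j(r)$.
\end{itemize}
For any admissible box $B$, it extends to a real-analytic real matrix on all
of $B\times B$ with the same properties.
\end{proposition}

So $R$ gives commuting flows in its first argument and conservation laws in
its second. Conservation laws that vanish on a level set of a Riemann
invariant, as in (R3), are a known tool for rich systems \cite{Se00}. The use
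of the momentum at fixed $\la$ on the initial data comes from
\cite{GK94,YG00}.

\begin{proof}
(R1) Take $\phi$ as integration variable on a fixed contour. As $r^l$ varies,
$\theta$ moves along $D_l$, and (\ref{Tg}) applies under the integral.

(R2) Integration by parts gives
$R_{jk}=-\frac1{2\pi i}\oint_{C_k}\om(\phi;\tr)\,g_j'(\theta)\,d\theta$. At
fixed $\theta$, the $\tr^l$-derivative of $\om(\phi;\tr)$ is
$(D_l\om)(\phi;\tr)$. By (\ref{L2}) this is a multiple of $\nu_l(\tr)$.

(R3) Near $\ga_k$ solve $\La(\theta;r)=r^k+\zeta^2$ in the form
\[
 \theta=\Theta_k(\zeta;r)=\ga_k+\sqrt{2\ka_k}\,\zeta+\cdots,
\]
with one continuous choice of the root. Write also $\phi=\Theta_k(\eta;\tr)$.
Then
\begin{equation}
 \zeta^2-\eta^2=\delta,\qquad\delta:=\tr^k-r^k ,
\label{conic}
\end{equation}
and $\eta$ is close to $\zeta$ on $C_k$. If $\delta=0$, then $\eta=\zeta$. So
$\phi$ is holomorphic inside $C_k$, and (R3) follows from Cauchy's formula.

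(R4) Integrating (\ref{L2}) along the flow shows that
$f=\om(\phi;\tr)-\om(\theta;r)$ tends to zero as $\im\theta\to\pm\infty$. The
function $f'g_j$ is $\pi$-periodic and holomorphic outside the circles, and it
decays. Its integrals over $C_1,\ldots,C_n$ therefore add up to zero. The
integrals of $\om'(\theta;r)g_j$ add up to $2\pi i\,\nu_j(r)$, which gives
(R4).

We turn to the extension. Let $j\ne k$, and let $r,\tr\in B$ be close. The
curve (\ref{conic}) is parametrized by $t=\zeta+\eta$, with
$\zeta,\eta=(t\pm\delta/t)/2$. The integrand of (\ref{R}) is holomorphic
between the contour and the circle $|t|=|\delta|^{1/2}$. Moving the contour to
that circle, we obtain
\begin{equation}
 R_{jk}(r,\tr)=\frac1{2\pi i}\int_0^{2\pi}
 \frac{\pa_\psi\,\om\big(\Theta_k(i\sqrt\delta\sin\psi;\tr);\tr\big)}
 {\sin\big(\Theta_k(\sqrt\delta\cos\psi;r)-\ga_j(r)\big)}\,d\psi .
\label{Rglob}
\end{equation}
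Along this cycle the common value of $\La$ is $r^k+\delta\cos^2\psi\in I_k$.

We claim that $\Theta_k(\zeta;r)$ continues analytically to all $r\in B$ and
all real or imaginary $\zeta$ with $r^k+\zeta^2\in I_k$, and that it avoids
$\ga_j+\pi\mathbb Z$. For $\zeta\neq0$ and $0\le\sigma\le1$, let
$r(\sigma)\in B$ be $r$ with $r^k$ replaced by $r^k+(1-\sigma)\zeta^2$. For
small $\sigma>0$ the point $\vartheta=\Theta_k(\sqrt\sigma\,\zeta;r(\sigma))$
is defined, and $\La$ is constant along it. By (\ref{L1}),
\begin{equation}
 d\vartheta/d\sigma=\zeta^2\ka_k\cot(\vartheta-\ga_k).
\label{ode}
\end{equation}
The sign of $\ka_k$ is constant on $B$. If $\zeta^2\ka_k>0$, then $\vartheta$
is real. Near $\ga_k+\pi\mathbb Z$ it is repelled with unbounded speed, while
$\ga_k$ moves with bounded speed. If $\zeta^2\ka_k<0$, then $\vartheta$ is not
real and $|\im\vartheta|$ increases, because $\im\cot w$ and $\im w$ have
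opposite signs. In both cases the solution stays away from the poles of
(\ref{ode}) and exists up to $\sigma=1$. Its final value is locally
holomorphic in $(\zeta,r)$ and equals $\Theta_k(\zeta;r)$ for small $\zeta$.
By (\ref{GT}), the points $\ga_j+l\pi$ also solve (\ref{ode}). By uniqueness
$\vartheta$ never meets them. The claim is proved.

Thus (\ref{Rglob}) is defined on $B\times B$. It is even in $\sqrt\delta$, as
the shift $\psi\mapsto\psi+\pi$ shows, so it is analytic. Extend $R_{jj}$ by
(R4). Near the diagonal (\ref{R}) is real, by reflection of $C_k$ in the real
axis. Reality and (R1)--(R3) persist by analytic continuation, since
$B\times B$ and its slices $r^k=\tr^k$ are connected and meet the diagonal.
\end{proof}

\section{Solution of the Cauchy problem}\label{Sec-Cauchy}

Let $J$ be an open interval, $X_0(s)$, $s\in J$, an embedded $C^1$ curve in
$X$-space, and $r_0:J\to B$ a $C^1$ map into an admissible box. We assume that
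the data are noncharacteristic:
\begin{equation}
 \langle\nu_k(r_0(s)),\dot X_0(s)\rangle\ne0\qquad\text{for all }k,s.
\label{nonchar}
\end{equation}
On the $x$-axis this means $\sin\ga_k\ne0$. For $\xi\in J^n$ put
\[
 f_j(r,\xi,X)=\langle\nu_j(r),X-X_0(s_0)\rangle
 -\sum_{k=1}^n\int_{s_0}^{\xi_k}\langle R_{jk}(r,r_0(s)),\dot X_0(s)\rangle ds .
\]
By (R4) this does not depend on $s_0\in J$. Let $F_j(\xi,X)$ be the value of
$f_j$ at $r=(r_0^1(\xi_1),\ldots,r_0^n(\xi_n))$, and let
$\Delta_j=-\pa F_j/\pa\xi_j$. The choice $s_0=\xi_j$ shows that the equations
$F=0$ are exactly (\ref{main}). A \emph{$k$-characteristic} of a solution is a
piecewise $C^1$ path whose tangent is annihilated by $\nu_k$.

\begin{theorem}\label{Th-main}
Let $N$, the weights and the number of times be arbitrary, and let the data be
as above.
\begin{itemize}
\item[(a)] Near any zero of $F$ at which all $\Delta_j\ne0$, the equations
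(\ref{main}) define a real solution of the $2N$-component system, and hence of
the dVN hierarchy. Its derivatives are
\begin{equation}
 dr^j=\frac{\dot r_0^j(\xi_j)}{\Delta_j}\,\nu_j .
\label{grad}
\end{equation}
The points $\xi=(s,\ldots,s)$, $X=X_0(s)$ are such zeros, and the branch
through them takes the data $r_0$.
\item[(b)] Conversely, consider any solution with these data and with values
in $B$, on a simply connected open set $G$ containing the curve. Suppose that
$X\in G$ is joined in $G$ to $X_0(\xi_k)$ by a $k$-characteristic, for each
$k$. Then (\ref{main}) holds at $X$, and all $\Delta_j\ne0$ there.
\item[(c)] If a branch in (a) tends to a point $(\xi,X)$ with $\xi\in J^n$ and
$\Delta_j=0$, then $|r^j_x|+|r^j_y|\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The functions $F_j$ are $C^1$, and
\[
 \frac{\pa F_j}{\pa\xi_l}=\dot r_0^l(\xi_l)\,\pa_lf_j
 -\langle R_{jl}(r,r_0(\xi_l)),\dot X_0(\xi_l)\rangle .
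\]
Let $l\ne j$. By (R1) the $f_j$ solve (\ref{T}) in $r$, so the first term
vanishes when $F=0$. The second term vanishes by (R3), because
$r^l=r_0^l(\xi_l)$. The Jacobian is therefore diagonal on $F=0$, and (R3)
gives
\begin{equation}
 \Delta_j=\sqrt{\frac{\ka_j(r_0(\xi_j))}{\ka_j(r)}}\;
 \langle\nu_j(r_0(\xi_j)),\dot X_0(\xi_j)\rangle
 -\dot r_0^j(\xi_j)\,\pa_jf_j .
\label{Delta}
\end{equation}
If all $\Delta_j\ne0$, the implicit function theorem gives $\xi(X)$ with
$\Delta_j\,d\xi_j=\nu_j$. This proves (\ref{grad}), and Proposition
\ref{P-diag} applies. At $\xi=(s,\ldots,s)$, $X=X_0(s)$, the choice $s_0=s$
shows that $f_j=0$ for all $r$. There $F=0$ and
$\Delta_j=\langle\nu_j,\dot X_0\rangle\ne0$.

(b) By (\ref{diag}), $r^k$ is constant on $k$-characteristics. So
$r^k(X)=r_0^k(\xi_k)$. Fix $j$, freeze $r=r(X)$, and consider the one-forms
\[
 \alpha_k(Y)=R_{jk}(r,r(Y)),\qquad Y\in G .
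\]
They are closed, by (R2) and (\ref{diag}). Write $\alpha_k=dA_k$ with
$A_k(X_0(s_0))=0$. On the $k$-characteristic from $X$ we have $r^k(Y)=r^k$. By
(R3), $\alpha_k$ is there a multiple of $\nu_k(r(Y))$, so it annihilates the
tangent. Hence
\[
 A_k(X)=A_k(X_0(\xi_k))
 =\int_{s_0}^{\xi_k}\langle R_{jk}(r,r_0(s)),\dot X_0(s)\rangle ds .
\]
On the other hand, (R4) gives
$\sum_kA_k(X)=\langle\nu_j(r),X-X_0(s_0)\rangle$. Thus $F_j=0$.

From $d\nu_k=\sum_ldr^l\wedge\pa_l\nu_k$, (\ref{T}) and (\ref{diag}) we get
$d\nu_k\wedge\nu_k=0$. So $\nu_k=0$ defines a $C^1$ foliation, and it is
transverse to the curve by (\ref{nonchar}). Following its leaves along the
given characteristic extends $\xi_k$ to a $C^1$ function near $X$. By what was
just proved, these functions satisfy $F=0$. Differentiation gives
$\Delta_j\,d\xi_j=\nu_j\ne0$, so $\Delta_j\ne0$.

(c) The first term of (\ref{Delta}) never vanishes. Hence $\Delta_j=0$ forces
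$\dot r_0^j(\xi_j)\ne0$. The assertion follows from (\ref{grad}), since the
spatial part of $\nu_j$ is nonzero.
\end{proof}

The eikonals are recovered from $dS^a=\om(\theta_a)$ by one more quadrature.

\section{Complex and multiple characteristics}\label{Sec-an}

The reduction is of mixed type already for $N=1$. For analytic solutions we
can drop hyperbolicity by letting the $\xi_k$ be complex and using the local
definition (\ref{R}).

\begin{theorem}\label{Th-an}
(a) Let real-analytic data in $\mM$ be given on a real-analytic curve. Suppose
that, at a point of the curve, the zeros of $\La'$ are simple and
(\ref{nonchar}) holds. Then near this point (\ref{main}) gives the unique
analytic solution with these data, and this solution is real.

(b) Every real-analytic solution is given by (\ref{main}) near each point of a
dense open subset of its domain. The indices run over the simple zeros of
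$\La'$, and the values of $\La$ at its multiple zeros are constant.
\end{theorem}

\begin{proof}
(a) The proof of Theorem \ref{Th-main}(a), with the holomorphic implicit
function theorem, gives a holomorphic solution of (\ref{diag}). Use
coordinates in which the curve is the $s$-axis. By (\ref{nonchar}), equations
(\ref{diag}) express all first derivatives of $r^k$ through $r$ and
$\pa_sr^k$. They determine the Taylor series, so the solution is unique.
Complex conjugation permutes the equations (\ref{diag}). Therefore
$\overline{U(\bar X)}$ solves the same problem, and $U$ is real.

(b) The number of distinct zeros of $\La'$ is bounded and lower semicontinuous
in $X$. Hence it is locally constant on a dense open set, and so are the
multiplicities. Take a point of this set, with state $U_*$. If all zeros are
simple, restrict the solution to a noncharacteristic line through the point
and apply (a).

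In general, continue each zero of multiplicity $\mu\ge1$ as the simple zero
$\ga(U)$ of $\pa_\theta^\mu\La$. Attach to it the functions
$(\pa_\theta^l\La)(\ga(U))$, $0\le l<\mu$. These $N+1$ functions are
coordinates near $U_*$. Indeed, a variation that annihilates them makes
$\delta\La/\La'$ entire, with opposite limits at $\pm i\infty$, so it is zero.
Let $\Sigma$ be the submanifold through $U_*$ on which the coordinates
attached to multiple zeros are constant. The critical values $r^1,\ldots,r^n$
at the simple zeros, where now $n<N+1$, are coordinates on $\Sigma$. For
variations tangent to $\Sigma$, the quotient $\delta\La/\La'$ is regular at
the multiple zeros. So (\ref{L1})--(\ref{Tg}), (\ref{id}) and the local
statements (R1)--(R4) hold on $\Sigma$, with the same proofs.

It remains to show that the solution lies in $\Sigma$ and satisfies
(\ref{diag}). The coordinates with $l\ge1$ vanish along it, because the
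multiplicities are constant. At a multiple zero $\ga$ write
$\La=c(X)+O((\theta-\ga)^3)$. Formula (\ref{E}) does not require simple zeros,
and $E=0$ gives
\[
 c_x\cos\theta-c_y\sin\theta=O((\theta-\ga)^2).
\]
Hence $c_x=c_y=0$. So at every nearby point, $U_x$ and $U_y$ are tangent to
the manifold $\Sigma$ through $U(X)$. The argument with first jets in
Proposition \ref{P-diag} now shows that all of $dU$ is tangent to it and
satisfies (\ref{diag}). Thus $c$ is constant. The proof of (a), applied on
$\Sigma$, gives (\ref{main}). If there is no simple zero, the solution is
constant.
\end{proof}

\section{Examples}\label{Sec-ex}

\textit{Example 1: explicit solutions for $N=2$.} The equations (\ref{main})
are linear in $X$. Take $N=2$ and $X=(x,y,\tau)$. If
$\langle\nu_j,X\rangle=0$ for $j=1,2,3$, then $\langle\om',X\rangle$ is a
multiple of $Q$. Their highest harmonics are $-6\tau\rho^3\sin3\theta$ and
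$\frac12\rho\sin(3\theta-\theta_1-\theta_2)$. So the $\nu_j$ are independent
when $\sin(\theta_1+\theta_2)\ne0$. Cramer's rule then expresses $x,y,\tau$
through $\xi_1,\xi_2,\xi_3$. Together with $u=\rho(r)^2$, this is a parametric
real solution of (\ref{dVN}) containing three arbitrary functions.

\medskip\noindent
\textit{Example 2: interaction of $N+1$ waves.} Let $r_0$ be constant for
$s\le\alpha$ and for $s\ge\beta$. Consider a region where
$\xi_k\notin(\alpha,\beta)$ for all $k\ne j$, and let $e_k\in\{\alpha,\beta\}$
be the endpoint nearer to $\xi_k$. By (R3), $R_{jk}(r,r_0(s))=0$ between $e_k$
and $\xi_k$. The $j$-th equation becomes
\[
 \langle\nu_j(r),X-X_0(\xi_j)\rangle
 =\sum_{k\ne j}\int_{\xi_j}^{e_k}
 \langle R_{jk}(r,r_0(s)),\dot X_0(s)\rangle ds ,
\]
with $r^k=r_0^k(e_k)$ for $k\ne j$. Its only unknown is $\xi_j$, so it
describes a simple wave with plane fronts. The right side gives the exact
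displacement of each front caused by the other $N$ waves.

\medskip\noindent
\textit{Example 3: algebraic solutions for every $N$.} These are analogues of
the solutions of Kodama and Gibbons \cite{KG89}. Put
$W(p)=z+\sum_{m\ge3}m\tau_m(\la^{m-1})_{\ge0}$. For real constants $c_a$,
consider the $N+1$ real equations
\begin{equation}
 \im W(0)=0,\qquad W(p^a)+\overline{W(p^a)}-W(0)=c_a .
\label{alg}
\end{equation}
Every $C^1$ branch $U(X)$ of (\ref{alg}) with simple $\ga_k$ is a solution. To
see this, put $T(\theta)=W(p)+\bar W(q)-W(0)$. By (\ref{ends}) and the first
equation, $T\La'-\langle\om',X\rangle$ tends to zero as
$\im\theta\to\pm\infty$. Comparing residues, it equals
$\frac12\sum_a\ep_ac_a/\sin(\theta-\theta_a)$. At $\theta=\ga_j$ this gives
\[
 \langle\nu_j,X\rangle-\frac12\sum_a\ep_ac_a\,g_j(\theta_a)=0 .
\]
The left side solves (\ref{T}), by (\ref{GT}) and (\ref{Tg}). Differentiating
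along the branch shows that $\nu_j$ is a multiple of $dr^j$, which gives
(\ref{diag}).

When only $\tau=\tau_3>0$ is present, $W=z+3\tau(p^2+2H_1)$. With
$\mu_\pm=W(0)\pm6\tau u$, the equations (\ref{alg}) become
\begin{gather*}
 x=\mu_-+\sum_a\pm\ep_a\sqrt{3\tau(c_a-\mu_-)},\qquad
 y=\sum_a\pm\ep_a\sqrt{3\tau(\mu_+-c_a)},\\
 u=\frac{\mu_+-\mu_-}{12\tau},\qquad V=\frac{\mu_++\mu_--2z}{4\tau},
\end{gather*}
where $\mu_-<c_a<\mu_+$ and the $2N$ signs are independent. One can check
(\ref{dVN}) directly from $2\tau\pa_\tau\mu_-=(\mu_--x)\pa_x\mu_-$ and
$2\tau\pa_\tau\mu_+=-y\,\pa_y\mu_+$. The case $N=1$, $\ep_1=c_1=1$ is the
first explicit solution of \cite{CC08}.

\section{Concluding remarks}\label{Sec-Con}

Formula (\ref{main}) solves the $2N$-component system of \cite{CC08} for every
$N$. It covers non-monotone $C^1$ data in any admissible box up to breaking,
and it describes every analytic solution on a dense open set. Propositions
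\ref{P-diag} and \ref{P-cone} use the form of the Lax function. The
construction of $R$ and the integration of (\ref{diag}) use only (\ref{L1})
and (\ref{L2}), so they apply to any other analytic reduction of the hierarchy
that satisfies these two identities.

Three questions are not settled here. We have not determined the range of the
Riemann invariants for non-generic weights. We have not given a formula at
points where the multiplicities of the $\ga_k$ change. We have not studied
weak solutions after the gradient catastrophe.

\end{document}
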